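\documentclass[aps,twocolumn,floatfix]{revtex4}

\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{lem}{Observation}
\newtheorem{theo}{Theorem}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\kb}[2]{|#1\rangle\langle #2|}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\Q}{{\cal Q}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{Turning two-party quantum correlations into secret key in
quantum key distribution protocols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quantum key distribution (QKD) is impossible unless the measured data
certify entanglement. Curty, G\"uhne, Lewenstein and L\"utkenhaus gave
sets of entanglement witnesses that decide this precondition for the
$6$-state, the $4$-state and the $2$-state prepare\&measure schemes.
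Here we show that for all three sets of signal states the precondition
is also sufficient. If the receiver measures each qubit in a uniformly
random basis, and the bases are never announced, classical two-way
communication gives a positive key rate exactly when the data certify
entanglement. With Pauli measurements alone, the $6$-state protocol
tolerates every error rate below $1/3$, and the four BB84 states
tolerate every error rate below $1/4$ if the receiver uses three bases.
Both values are optimal. With the unmodified BB84 source and receiver we
reach $3/14\approx21.4\%$. These thresholds exceed the values $27.6\%$
and $20\%$ that were recently proven optimal for announced bases. For
the $2$-state scheme the condition for a key takes a closed form in
terms of the geometric mean of the two received states.
\end{abstract}

\maketitle

\section{INTRODUCTION}

Two distant parties, Alice and Bob, can communicate in perfect secrecy
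once they share a long enough random key. Quantum key distribution (QKD)
lets them produce such a key over a channel controlled by an
eavesdropper, Eve. A basic question about any QKD scheme is how much
noise it can stand before no key is left.

A QKD run has a quantum phase and a classical phase. In a {\em
prepare\&measure} (P\&M) scheme the quantum phase consists of Alice
sending signals from a fixed set and Bob measuring them one by one. The
best known sets have four \cite{BB84}, six \cite{Bruss} and two
\cite{B92} states. Alice's preparation is equivalent to a measurement on
half of an entangled state \cite{BBM}, so the resulting distribution
$P(A,B)$ arises from an effective bipartite state. In the classical
phase the parties try to distill a key from their records by public
discussion.

They can succeed only if no separable state is compatible with their
data \cite{CLL}. Curty, G\"uhne, Lewenstein and L\"utkenhaus
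\cite{CGLL} constructed {\em verification sets} for the three P\&M
schemes. These are families of entanglement witnesses (EWs) that contain
a member with negative expectation value exactly when this precondition
holds. The test was later cast as a semidefinite program \cite{CM}.
Reference \cite{CGLL} left open whether data that pass it can be turned
into a key by classical means.

The evidence since then has pointed to a negative answer. Entanglement
can be verified up to error rates of $1/4$ in the $4$-state protocol and
$1/3$ in the $6$-state protocol. Two-way postprocessing, however, has
been stuck since 2002 at $1/5$ and $(5-\sqrt5)/10\approx27.6\%$
\cite{GL,Chau,BA,Myhr,KL}. Sun, Bhatti and Elkouss \cite{SBE}, Mishra
and Senthilkumar \cite{MS}, and Shi {\it et al.} \cite{Shi} have now
proven these two values optimal. Reference \cite{Shi} also shows that
quantum operations at one end do not help, whereas two-qubit gates at
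both ends close the gap.

All three converses assume that the basis of each round becomes public.
This is customary, but nothing forces Alice and Bob to do it. In this
paper we show that the gap closes when they keep the bases to
themselves. For a receiver that measures in uniformly random bases, we
prove for the $6$-state, the $4$-state and the $2$-state signals that a
key can be distilled {\em if and only if} entanglement can be verified
(Theorems \ref{T6}, \ref{T4} and \ref{T2}). In particular, each witness
in the verification sets of Ref.~\cite{CGLL} then certifies a key.
Table \ref{tab} lists the thresholds we obtain with Pauli measurements
alone. No quantum memory and no joint operation on several signals is
used. For the original two-basis receiver of BB84 we go beyond $1/5$,
but we do not reach $1/4$.

\begin{table}[b]
\begin{tabular}{ccccc}
\hline\hline
Signal & Bob's & Bases & Bases private & Entanglement\\
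states & bases & announced & (this work) & limit\\
\hline
6 & 3 & $27.6\%$ & $1/3$ & $1/3$\\
4 & 3 & $1/5$ & $1/4$ & $1/4$\\
4 & 2 & $1/5$ & $\geq3/14$ & $1/4$\\
\hline\hline
\end{tabular}
\caption{Thresholds for a positive key rate when the error rates in the
tested bases are equal. The third column is exact
\cite{Chau,SBE,MS,Shi}.\label{tab}}
\end{table}

Section \ref{QC} fixes the setting and gives a sufficient condition for
a key. Section \ref{EW} converts this condition into a family of
witnesses. These tools are applied to the individual protocols in
Section \ref{PROT}, and Section \ref{Concl} collects the results and the
open problems.

\section{QUANTUM CORRELATIONS \& SECRET KEY}\label{QC}

Alice and Bob measure each copy of a finite-dimensional state $\rho$
with positive operator valued measures (POVMs) $\{F_j\}$ and $\{G_k\}$.
The labels $j$ and $k$ contain both the basis and the result. A small
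random sample of rounds is disclosed and gives $P(A,B)$. We denote by
$\Gamma$ the compact set of all states that reproduce $P(A,B)$ and, in a
P\&M scheme, the known reduced state $\rho_A$. Eve holds a purification
of every copy. The precondition reads as follows.

\begin{lem}\label{pre}
\cite{CLL} If $\Gamma$ contains a separable state, no secret key can be
distilled.
\end{lem}

For the opposite direction we use the standard asymptotic criterion. We
say that the data {\em yield a key} if some classical processing of
finitely many rounds, chosen from the data alone, is accepted with
positive probability and gives bits $k_A,k_B$ with
\be\label{DW}
\min_{\rho\in\Gamma}\big[H(k_A|E)-H(k_A|k_B)\big]>0 .
\ee
The entropies are conditioned on acceptance, and $E$ comprises Eve's
quantum systems and the public messages. Repeating the processing,
followed by error correction and privacy amplification, gives a positive
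rate against collective attacks \cite{DW}. The same minimum governs the
rate against general attacks for protocols with blockwise processing
\cite[Chap.~6]{Renner}. There the constraint on $\rho_A$ can be included
as a virtual test on discarded rounds, which Eve cannot influence.

We call a Hermitian operator {\em measurable} for a party if it lies in
the real span of that party's POVM elements. A measurement is {\em
complete} if all Hermitian operators are measurable. An operator on $n$
rounds is {\em realizable} for Alice if it has the form
\be\label{real}
A=\sum_{j_1,\ldots,j_n}f(j_1,\ldots,j_n)\,
F_{j_1}\otimes\cdots\otimes F_{j_n},\quad f\geq0,
\ee
and likewise for Bob. Up to a common factor, two realizable operators
$A_\pm$ describe a classical test. Alice looks at her record, outputs
$\pm$ with probability proportional to $f_\pm$, and otherwise reports a
failure.

Three receivers will appear. The {\em two-basis} receiver measures
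$\sigma_x$ or $\sigma_z$, and the {\em three-basis} receiver measures
$\sigma_x$, $\sigma_y$ or $\sigma_z$. The {\em isotropic} receiver
measures each signal in a Haar-random basis of Bob's $d$-dimensional
space and records the resulting vector to a finite precision. It is
complete, and with increasing precision it approximates any sum of
tensor products of positive operators. We count all such sums as
realizable for it. This is harmless, because every condition below is a
strict inequality between continuous functions on $\Gamma$.

Suppose that the tests of the two parties give the results described by
$A$ and $B$. Up to a fixed isometry and a transposition, neither of
which affects Eq.~(\ref{DW}), Eve's unnormalized state is then
\be\label{eve}
\sigma(A\otimes B)=\sqrt{\rho^{\otimes n}}\,(A\otimes B)\,
\sqrt{\rho^{\otimes n}} .
\ee
It depends on the operators only, and not on how they are decomposed in
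Eq.~(\ref{real}). This would no longer be true if the bases were
announced. Key distillation without a basis announcement is familiar
from the SARG04 protocol \cite{SARG}, where it serves a different
purpose.

We compare Eve's states through the overlap
\be
\Q(\sigma,\tau)=\Tr\sqrt\sigma\sqrt\tau .
\ee
This function is jointly concave and does not decrease under a partial
trace \cite{Lieb,Petz}. It is continuous in trace norm, since
$\|\sqrt\sigma-\sqrt{\sigma'}\|_2^2\leq\|\sigma-\sigma'\|_1$.

The next criterion is the quantum form of a result of Gohari, G\"unl\"u
and Kramer \cite{GGK}, whose swapped blocks we use. For Maurer's
repetition code \cite{Maurer} the corresponding Chernoff criterion is
due to Stasiuk, L\"utkenhaus and Tan \cite{SLT}. We include a proof
because we need it uniformly on $\Gamma$.

\begin{lem}\label{AD}
Let $A_\pm$ and $B_\pm$ be realizable on $n$ rounds, and put
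$p_{ij}=\Tr\rho^{\otimes n}(A_i\otimes B_j)$ and
$\sigma_\pm=\sigma(A_\pm\otimes B_\pm)$. The data yield a key if
\be\label{crit}
\Q(\sigma_+,\sigma_-)>\sqrt{p_{+-}p_{-+}}\quad
\mbox{for all }\rho\in\Gamma .
\ee
\end{lem}

{\it Proof:} The $p_{ij}$ are fixed by the data. Define
\[
r=\frac{p_{+-}p_{-+}}{p_{++}p_{--}},\qquad
q=\min_{\rho\in\Gamma}\frac{\Q(\sigma_+,\sigma_-)^2}{p_{++}p_{--}},
\]
so that $r<q\leq1$. Alice applies her test to $2m$ blocks. She sets
$k_A=0$ if she finds $m$ plus signs followed by $m$ minus signs, sets
$k_A=1$ for the opposite pattern, and rejects otherwise. Bob does the
same. They announce only whether they accept. Their bits then differ
with probability $r^m/(1+r^m)$, so $H(k_A|k_B)=O(mr^m)$.

Let $\tau_\pm=\sigma_\pm/p_{\pm\pm}$. When $k_A=k_B$, Eve holds
$\tau_+^{\otimes m}\otimes\tau_-^{\otimes m}$ or
$\tau_-^{\otimes m}\otimes\tau_+^{\otimes m}$ with equal probability.
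For two equiprobable states with spectral decompositions
$\sum_k\lambda_k\proj{k}$ and $\sum_l\mu_l\proj{l'}$, every measurement
errs with probability at least
$\frac14\sum_{kl}\min(\lambda_k,\mu_l)|\langle k|l'\rangle|^2$
\cite{NS}. Form the distributions
$P_1(k,l)=\lambda_k|\langle k|l'\rangle|^2$ and
$P_2(k,l)=\mu_l|\langle k|l'\rangle|^2$ from $\tau_+$ and $\tau_-$, on
an alphabet of fixed size $\ell$. They satisfy
$\sum\sqrt{P_1P_2}=\Q(\tau_+,\tau_-)$. For Eve's two states the bound is
\[
\frac14\sum_{z,z'}\min\{P_1^m(z)P_2^m(z'),\,P_2^m(z)P_1^m(z')\},
\]
where $z,z'$ are strings of length $m$. The two entries agree when $z$
and $z'$ have the same type $T$, that is, the same letter counts. There
are at most $(m+1)^\ell$ types. By the Cauchy--Schwarz inequality the
sum is therefore at least
\[
\sum_TP_1^m(T)P_2^m(T)\geq\frac{\Q(\tau_+,\tau_-)^{2m}}{(m+1)^\ell}
\geq\frac{q^m}{(m+1)^\ell}.
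\]
Since $k_A=k_B$ has probability at least $1/2$, Eve misses $k_A$ with
probability $P_{\rm err}\geq q^m/[8(m+1)^\ell]$. Finally,
$H(k_A|E)\geq-\log_2(1-P_{\rm err})\geq P_{\rm err}$. As $q>r$,
Eq.~(\ref{DW}) holds for large $m$. $\blacksquare$

\section{WITNESSING A SECRET KEY}\label{EW}

We now look for operators that satisfy Eq.~(\ref{crit}). The idea is
visible in the identity
\be\label{hide}
\begin{split}
\proj0+\kappa\openone+\epsilon\sigma_x=\proj0
&+(\kappa+\epsilon)\proj+\\
&+(\kappa-\epsilon)\proj- .
\end{split}
\ee
For $|\epsilon|\leq\kappa$ the right-hand side is a mixture of BB84
states. To first order in $\epsilon$, the left-hand side is the pure
state $\ket0+\epsilon\ket1$ plus a background that does not depend on
$\epsilon$. If the basis stays private, Eve sees only the left-hand
side. The parties can thus imitate any measurable displacement of one of
their pure states. Pseudo-pure states in nuclear magnetic resonance rest
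on a similar use of the identity \cite{NMR}.

A pair of vectors $(a,u)$, not necessarily normalized, is {\em
admissible} for Alice if $\proj a$ is realizable and both $\proj u$ and
$D=\kb au+\kb ua$ are measurable. In the same way we consider pairs
$(b,v)$ for Bob, with $D'=\kb bv+\kb vb$. For $0\leq\eta\leq1$ let
\be\label{W}
W_\eta=2\big(\proj{u,b}+\proj{a,v}\big)-\eta\,D\otimes D' .
\ee
Its expectation value is fixed by the data. If $a$ and $u$ are real,
then
\be\label{W1}
W_1=\proj\phi+\proj\phi^{T_A},\qquad\ket\phi=\ket{a,v}-\ket{u,b},
\ee
where $T_A$ is the partial transposition. For real $\phi$ these are, up
to a factor, the witnesses that form the $4$-state verification set of
Ref.~\cite{CGLL}.

Some notation is needed. We write $\av X=\Tr\rho X$ and
\begin{align*}
p&=\bra{a,b}\rho\ket{a,b},&&\\
w_A&=\bra{u,b}\rho\ket{u,b},&w_B&=\bra{a,v}\rho\ket{a,v},\\
\alpha&=\av{D\otimes\proj b},&\beta&=\av{\proj a\otimes D'}.
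\end{align*}
Assume $p>0$, and let $\Pi$ project onto the orthogonal complement of
$\sqrt\rho\,\ket{a,b}$. Define the vectors
\be
g_A=\frac{\Pi\sqrt\rho\,\ket{u,b}}{\sqrt p},\qquad
g_B=\frac{\Pi\sqrt\rho\,\ket{a,v}}{\sqrt p},
\ee
and the numbers
\begin{align}
\hat c&=\frac{2\av{D\otimes\kb vb}}{p}
-\frac{2\alpha\av{\proj a\otimes\kb vb}}{p^2},\nonumber\\
c&=\re\hat c=\frac{\av{D\otimes D'}}{p}-\frac{\alpha\beta}{p^2}.
\end{align}
The number $c$ is fixed by the data, and so is $\hat c$ if Bob's
measurement is complete. The vectors $g_A,g_B$ may vary over $\Gamma$.

Let Alice and Bob displace $a$ and $b$ by $xu/\sqrt N$ and $yv/\sqrt N$
in each of $N$ rounds. For large $N$, the values $x$ and $y$ become
correlated with strength $c$, while Eve receives a multimode coherent
state $\ket\xi$ of amplitude $\xi=xg_A+yg_B$. This is the oscillator
limit known from local asymptotic normality \cite{GK}. The following
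statement makes it precise.

\begin{lem}\label{coh}
Let $(a,u)$ and $(b,v)$ be admissible and $p>0$. Let $f_\pm$ and
$f'_\pm$ be finite positive measures on the real line. If Bob's
measurement is complete and $\hat c$ is real, the $f'_\pm$ may be
measures on the complex plane. With $\xi=xg_A+yg_B$, put
\begin{align*}
\tilde p_{ij}&=\int e^{cx\,\re y}\,df_i(x)\,df'_j(y),\\
\tilde\sigma_\pm&=\int e^{cx\,\re y}\,\proj\xi\,df_\pm(x)\,df'_\pm(y),
\end{align*}
and assume that the $\tilde p_{ij}$ are finite. The data yield a key if
$\Q(\tilde\sigma_+,\tilde\sigma_-)>\sqrt{\tilde p_{+-}\tilde p_{-+}}$
for all $\rho\in\Gamma$.
\end{lem}

{\it Proof:} See Appendix \ref{A}.

We will choose Gaussian measures, so we need one overlap formula. Let
$\tau_\pm$ be the mixture of the coherent states $\ket{\pm g+zh}$ over a
real centered Gaussian variable $z$ of variance $V$. Write
$g=(g_1+ig_2)h/\|h\|+g_\perp$ with $g_1,g_2$ real and $g_\perp\perp h$.
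Then (Appendix \ref{B})
\be\label{gauss}
-\ln\Q(\tau_+,\tau_-)=4\Big[\|g_\perp\|^2
+\frac{g_1^2}{\gamma(1+\nu)}+\frac{g_2^2}{\gamma}\Big],
\ee
where $\nu=4V\|h\|^2$ and $\gamma=1+\sqrt{\nu/(1+\nu)}$.

\begin{theo}\label{main}
Let $(a,u)$ and $(b,v)$ be admissible. The data yield a key if

(i) $\av{W_{3/4}}<0$, or if

(ii) $\av{W_1}<0$ and Bob's measurement is complete.
\end{theo}

{\it Proof:} Let $\eta$ be $3/4$ or $1$, respectively. If $p=0$, then
$\rho\ket{a,b}=0$ and
$|\av{D\otimes D'}|=2|\re\bra{a,v}\rho\ket{u,b}|\leq w_A+w_B$, which
contradicts $\av{W_\eta}<0$. Hence $p>0$. From
$\alpha=2\re\bra{a,b}\rho\ket{u,b}$ we get
$\|g_A\|^2\leq w_A/p-\alpha^2/(4p^2)$, and similarly
$\|g_B\|^2\leq w_B/p-\beta^2/(4p^2)$. Together with
$\eta\alpha\beta\leq(\alpha^2+\beta^2)/2$, this gives
\[
2\big(\|g_A\|^2+\|g_B\|^2\big)\leq\eta c+\av{W_\eta}/p .
\]
Thus there is a number $M>0$, depending only on the data, such that
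$g=g_A+g_B$ obeys
\be\label{M}
\|g\|^2\leq2\big(\|g_A\|^2+\|g_B\|^2\big)\leq M<\eta c
\ee
throughout $\Gamma$.

(i) Give both $f_\pm$ and $f'_\pm$ the density
$\exp[-(c+\epsilon)x^2/2\pm\epsilon x]$, with $\epsilon=1/(2V)>0$. Put
$x=t+r$ and $y=t-r$. The weights in Observation \ref{coh} become
\begin{align*}
(\pm,\pm):&\quad\exp[-\epsilon t^2\pm2\epsilon t-(2c+\epsilon)r^2],\\
(\pm,\mp):&\quad\exp[-\epsilon t^2\pm2\epsilon r-(2c+\epsilon)r^2].
\end{align*}
Hence $\tilde p_{++}=\tilde p_{--}$, $\tilde p_{+-}=\tilde p_{-+}$, and
\be\label{AB}
-\ln\frac{\tilde p_{+-}}{\tilde p_{++}}
=\frac{2c\epsilon}{2c+\epsilon}=\frac1{2V+1/(2c)} .
\ee
In $\tilde\sigma_\pm$ the amplitude is $tg+r(g_A-g_B)$. The variable $t$
is Gaussian with mean $\pm1$ and variance $V$. The variable $r$ is
independent of $t$ and has the same law for both signs. For fixed $r$
its contribution is a unitary displacement. By joint concavity,
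$\Q(\tilde\sigma_+,\tilde\sigma_-)/\tilde p_{++}$ is therefore at least
the overlap (\ref{gauss}) with $h=g$. With $L=1/(4M)$ and
$\|g\|^2\leq M$ we obtain
\be\label{E}
-\ln\frac{\Q(\tilde\sigma_+,\tilde\sigma_-)}{\tilde p_{++}}
\leq\frac1{V+L+\sqrt{V^2+VL}} .
\ee
For $V\to\infty$ the last denominator is $2V+3L/2+o(1)$. The inequality
$M<3c/4$ is the same as $3L/2>1/(2c)$. So (\ref{E}) is smaller than
(\ref{AB}) for large $V$, and Observation \ref{coh} applies.

(ii) Multiply $v$ by a phase that makes $\hat c$ real and positive. This
does not decrease $c$ and leaves $\|g_B\|$ unchanged, so Eq.~(\ref{M})
still holds. Let $f_\pm$ be the unit mass at $x=\pm1$. Let $f'_\pm$ be
the law of $y=\pm1+iz$, with $z$ a centered Gaussian variable of
variance $V$. Then $\tilde p_{\pm\pm}=e^c$ and
$\tilde p_{\pm\mp}=e^{-c}$, so we must show that the right-hand side of
Eq.~(\ref{gauss}), with $h=ig_B$, is smaller than $2c$.

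If $g_B=0$, this exponent is $4\|g_A\|^2\leq2M<2c$. Otherwise it is at
most $4[\|g\|^2-(1-1/\gamma)g_2^2]$. As Bob's measurement is complete,
$\|g_B\|$ is constant on $\Gamma$, so $\gamma\to2$ uniformly as
$V\to\infty$. Put $\zeta=\re\langle g_B|g_A\rangle/\|g_B\|$. Then
$g_2^2=(\zeta+\|g_B\|)^2$ and
\[
\|g\|^2-\tfrac12g_2^2=\|g_A\|^2+\|g_B\|^2-\tfrac12(\zeta-\|g_B\|)^2
\leq\tfrac12M .
\]
The exponent is thus at most $2M+o(1)$, which is below $2c$ for large
$V$. $\blacksquare$

The gain in case (ii) has a simple origin. Bob's imaginary displacement
leaves his correlation with Alice untouched, but it dephases Eve's
oscillator. Two parties restricted to real operators do not have this
option.

\section{QKD PROTOCOLS}\label{PROT}

We apply these results first to the $6$-state protocol, then to the
$4$-state protocol, and then to the $2$-state protocol, which needs a
separate construction. In the first two cases Alice's preparation
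amounts to Pauli measurements on half of $(\ket{00}+\ket{11})/\sqrt2$.
The error rates in the three bases are
\begin{gather*}
e_x=\frac{1-\av{\sigma_x\otimes\sigma_x}}2,\qquad
e_y=\frac{1+\av{\sigma_y\otimes\sigma_y}}2,\\
e_z=\frac{1-\av{\sigma_z\otimes\sigma_z}}2 .
\end{gather*}

\subsection{6-state protocol}

When both measurements are complete, $\Gamma$ consists of a single
state. The factor $3/4$ can then be removed by passing to tensor powers.

\begin{lem}\label{minor}
Let both measurements be complete, and let $\proj a$ and $\proj b$ be
realizable. The data yield a key if there are vectors $u,v$ with
\be\label{npt}
|\bra{a,b}\rho\ket{u,v}|^2>w_Aw_B .
\ee
\end{lem}

{\it Proof:} Rescale $u$ and $v$ by reciprocal factors and adjust the
phase of $v$, so that $K=\bra{a,b}\rho\ket{u,v}$ is real and larger than
$w=\max(w_A,w_B)$. Treat $n$ rounds as one. By completeness, the pairs
$(a^{\otimes n},u^{\otimes n})$ and $(b^{\otimes n},v^{\otimes n})$ are
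admissible. Since $|\bra{a,v}\rho\ket{u,b}|\leq w$, their witness
satisfies
\[
\av{W_{3/4}}\leq4w^n-\tfrac32(K^n-w^n).
\]
This is negative for large $n$, and Theorem \ref{main}(i) applies.
$\blacksquare$

The proof imitates, with classical data, a repetition code followed by a
measurement in the conjugate basis. References \cite{Sun25,Shi} carry
out such a sequence with quantum gates.

\begin{theo}\label{T6}
Let Alice send the six states.

(i) With the isotropic receiver and $d\leq3$, the data yield a key iff
$\rho$ is entangled.

(ii) With the three-basis receiver, the data yield a key whenever
$e_x+e_y+e_z<1$.
\end{theo}

{\it Proof:} (i) Necessity is Observation \ref{pre}. If $\rho$ is
entangled, there is a vector $\phi$ with
$\bra\phi\rho^{T_A}\ket\phi<0$ \cite{HHH}. Take $a=\ket0$ and $u=\ket1$,
and expand $\ket\phi=\ket{a,v}-\ket{u,b}$. Then
\[
\bra\phi\rho^{T_A}\ket\phi=w_A+w_B-2\re\bra{a,b}\rho\ket{u,v}<0,
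\]
which implies Eq.~(\ref{npt}). Both $\proj a$ and $\proj b$ are
realizable.

(ii) Take $a=b=\ket0$ and $u=v=\ket1$. Then $w_A+w_B=e_z$ and
$2\re\bra{00}\rho\ket{11}=1-e_x-e_y$, so Eq.~(\ref{npt}) follows.
$\blacksquare$

Part (i) says that a single P\&M scheme extracts a key from every qubit
channel that is not entanglement breaking. Part (ii) gives the threshold
$1/3$ for equal error rates. It is optimal, since an intercept-resend
attack produces this error rate.

\subsection{4-state protocol}

Alice now sends the eigenstates of $\sigma_x$ and $\sigma_z$. Her
measurable operators are the real symmetric matrices, so the pair
$a=\ket0$, $u=\ket1$ is admissible. The state $\rho$ is no longer
determined by the data.

\subsubsection{Complete receivers}

If Bob's measurement is complete, the data determine
$\Omega=(\rho+\rho^{T_A})/2$. The relevance of this operator for
entanglement verification was noted in Ref.~\cite{CGLL}. It turns out to
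decide key distillation as well.

\begin{theo}\label{T4}
Let Alice send the four states, and let Bob use the isotropic receiver
in any finite dimension. The following statements are equivalent.

(a) The data yield a key.

(b) $\Gamma$ contains no separable state.

(c) $\Omega$ has a negative eigenvalue.

(d) $\av{W_1}<0$ for $a=\ket0$, $u=\ket1$ and some $b,v$.

For any other complete receiver, (d) implies (a) provided that $\proj b$
is realizable.
\end{theo}

{\it Proof:} Observation \ref{pre} shows that (a) implies (b). Suppose
$\Omega\geq0$. Alice's POVM elements and $\rho_A=\openone/2$ are real,
so $\Omega\in\Gamma$. A state on $\mathbb C^2\otimes\mathbb C^d$ with
$\Omega=\Omega^{T_A}$ is separable \cite{Kraus}. Hence (b) implies (c).
Given (c), expand an eigenvector with negative eigenvalue as
$\ket\phi=\ket{0,v}-\ket{1,b}$. By Eq.~(\ref{W1}),
$\av{W_1}=2\bra\phi\Omega\ket\phi<0$, which is (d). Finally, $(b,v)$ is
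admissible for a complete receiver that realizes $\proj b$, so Theorem
\ref{main}(ii) leads from (d) to (a). $\blacksquare$

\subsubsection{Evaluation}

Choose $a=b=\ket0$ and $u=v=\ket1$. Then
\be
\av{W_\eta}=2e_z-\eta(1-2e_x).
\ee
The pair $(b,v)$ is admissible for the three-basis receiver and also for
the two-basis receiver. The roles of the $x$ and $z$ bases may be
exchanged. Theorem \ref{main} therefore gives the following result.

\begin{theo}\label{BB84}
Let Alice send the four states. With the three-basis receiver the data
yield a key whenever
\be\label{quarter}
e_x+e_z<\tfrac12 .
\ee
With the two-basis receiver they yield a key whenever
\be\label{fourteen}
8e_z+6e_x<3\quad\mbox{or}\quad8e_x+6e_z<3 .
\ee
\end{theo}

For $e_x=e_z=e$, Eq.~(\ref{quarter}) reads $e<1/4$. This is optimal,
again because of an intercept-resend attack. Equation (\ref{fourteen})
reads $e<3/14$. At $e=1/5$, for example, one has
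$\av{W_{3/4}}=-1/20$. The source, the receiver and the measured data are
here exactly those of BB84, and only the public discussion differs.

There is no conflict with Refs.~\cite{SBE,MS,Shi}. They show that the
{\em sifted} data are useless for $e\geq1/5$, by arguments in which Eve
knows the basis of each round. Theorem \ref{BB84} shows that for
$1/5\leq e<3/14$ a key is present in the raw data and is destroyed by
sifting.

\subsection{2-state protocol}

Here Alice sends one of two states with overlap
$\langle\varphi_1|\varphi_0\rangle=s\in(0,1)$. Equivalently, she
measures the first part of
$(\ket0\ket{\varphi_0}+\ket1\ket{\varphi_1})/\sqrt2$ in the standard
basis. A complete receiver determines the two received states
$\rho_0,\rho_1$. The set $\Gamma$ consists of all positive matrices
\be\label{block}
\rho=\frac12\begin{pmatrix}\rho_0&K\\K^\dagger&\rho_1\end{pmatrix},
\qquad\Tr K=s .
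\ee
Only diagonal operators are measurable for Alice, so Theorem \ref{main}
is of no use. Instead, Bob will dephase Eve's states directly.

Let $R=\rho_0+\rho_1$. Diagonalizing $R^{-1/2}\rho_0R^{-1/2}$ on the
support of $R$ gives linearly independent unit vectors $\psi_i$ with
\be\label{diag}
\rho_0=\sum_i\lambda_i\proj{\psi_i},\qquad
\rho_1=\sum_i\mu_i\proj{\psi_i},
\ee
and $\lambda_i,\mu_i\geq0$. Define
\be
F_M=\sum_i\sqrt{\lambda_i\mu_i}.
\ee
This is the trace of the matrix geometric mean of $\rho_0$ and $\rho_1$
\cite{Ando}, known as the Matsumoto fidelity \cite{Matsumoto}. Matsumoto
identified it as the largest overlap of two classical distributions from
which the two states can be prepared. Its role in the separability
condition below is a consequence of that fact, and an earlier test for
two signal states was given by Namiki \cite{Namiki}. What is new is the
implication for the key.

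\begin{theo}\label{T2}
Let Alice send the two states, and let Bob use the isotropic receiver in
any finite dimension. The following statements are equivalent.

(a) The data yield a key.

(b) $\Gamma$ contains no separable state.

(c) $F_M<s$.
\end{theo}

{\it Proof:} Observation \ref{pre} shows that (a) implies (b). If
$F_M\geq s$, put $\kappa_i=s\sqrt{\lambda_i\mu_i}/F_M$. Then
\[
\frac12\sum_i\begin{pmatrix}\lambda_i&\kappa_i\\
\kappa_i&\mu_i\end{pmatrix}\otimes\proj{\psi_i}
\]
is a separable state in $\Gamma$. Hence (b) implies (c).

Now assume (c). Choose $\epsilon>0$ so small that
$F_\epsilon=\sum_i\sqrt{(\lambda_i+\epsilon)(\mu_i+\epsilon)}<s$, and
let $m_i=[(\lambda_i+\epsilon)/(\mu_i+\epsilon)]^{1/4}$. Let
$\tilde\psi_i$ be the basis of the support of $R$ dual to the $\psi_i$,
and put $P_i=\kb{\tilde\psi_i}{\psi_i}$. Then $\sum_iP_i$ is the
projector onto this support, and
\be\label{orth}
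P_i^\dagger\rho_0P_j=\delta_{ij}\lambda_i\proj{\psi_i},\quad
P_i^\dagger\rho_1P_j=\delta_{ij}\mu_i\proj{\psi_i}.
\ee
For a type $T=(T_1,T_2,\ldots)$ of strings of length $n$, let $P_T$ be
the sum of $P_{i_1}\otimes\cdots\otimes P_{i_n}$ over all strings of
that type. Write $m^T=\prod_im_i^{T_i}$. We take
\begin{gather*}
A_+=(2\proj0)^{\otimes n},\qquad A_-=(2\proj1)^{\otimes n},\\
B_\pm=\sum_Tm^{\pm2T}P_TP_T^\dagger .
\end{gather*}
To see that $B_\pm$ is realizable, let
$Z_\pm=\sum_ie^{i\theta_i}m_i^{\pm1}P_i$. Average
$(Z_\pm Z_\pm^\dagger)^{\otimes n}$ over independent phases $\theta_i$,
uniform on the multiples of $2\pi/(n+1)$. The terms with different types
cancel, and the result is $B_\pm$. This is a pinching \cite{Hayashi}
carried out with a private phase that is common to the whole block.

By Eq.~(\ref{orth}),
\be\label{cross}
\begin{split}
p_{+-}&=\Big(\sum_i\lambda_im_i^{-2}\Big)^n\leq F_\epsilon^n,\\
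p_{-+}&=\Big(\sum_i\mu_im_i^{2}\Big)^n\leq F_\epsilon^n .
\end{split}
\ee
Fix $\rho\in\Gamma$ and define
\begin{align*}
X_T&=(\sqrt{2\rho})^{\otimes n}\big(\ket0^{\otimes n}\otimes P_T\big),&
x_T&=\Tr X_T^\dagger X_T,\\
Y_T&=(\sqrt{2\rho})^{\otimes n}\big(\ket1^{\otimes n}\otimes P_T\big),&
y_T&=\Tr Y_T^\dagger Y_T .
\end{align*}
Eve's states are $\sigma_+=\sum_Tm^{2T}X_TX_T^\dagger$ and
$\sigma_-=\sum_Tm^{-2T}Y_TY_T^\dagger$. By Eq.~(\ref{orth}),
$X_T^\dagger X_{T'}=Y_T^\dagger Y_{T'}=0$ for $T\neq T'$. Both sums are
therefore orthogonal, and their square roots can be taken term by term.

H\"older's inequality, applied to
$\sigma^{1/4}(\sigma^{1/4}\tau^{1/4})\tau^{1/4}$, gives the known bound
$\|\sqrt\sigma\sqrt\tau\|_1^2\leq
\Q(\sigma,\tau)\sqrt{\Tr\sigma\,\Tr\tau}$ \cite{ANSV}. Moreover,
$\|\sqrt{XX^\dagger}\sqrt{YY^\dagger}\|_1=\|X^\dagger Y\|_1
\geq|\Tr X^\dagger Y|$. Omitting types with $X_T=0$ or $Y_{T'}=0$, we
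find
\be\label{Qlow}
\Q(\sigma_+,\sigma_-)\geq\sum_{T,T'}m^Tm^{-T'}
\frac{|\Tr X_T^\dagger Y_{T'}|^2}{\sqrt{x_Ty_{T'}}} .
\ee
Positivity of $\rho$ confines $K$ to the support of $R$, so
\[
\sum_{T,T'}\Tr X_T^\dagger Y_{T'}=\Tr K^{\otimes n}=s^n .
\]
Also $\sum_Tm^{-2T}x_T=p_{+-}$ and $\sum_Tm^{2T}y_T=p_{-+}$, and there
are at most $(n+1)^d$ types. Two applications of the Cauchy--Schwarz
inequality now give
\begin{align*}
s^{2n}&\leq\Q(\sigma_+,\sigma_-)\sum_Tm^{-T}\sqrt{x_T}\,
\sum_{T'}m^{T'}\sqrt{y_{T'}}\\
&\leq\Q(\sigma_+,\sigma_-)\,(n+1)^d\sqrt{p_{+-}p_{-+}} .
\end{align*}
Choose $n$ with $(s/F_\epsilon)^{2n}>(n+1)^d$. This choice does not
depend on $K$. By Eq.~(\ref{cross}) we obtain
$\Q(\sigma_+,\sigma_-)>F_\epsilon^n\geq\sqrt{p_{+-}p_{-+}}$ on all of
$\Gamma$, and Observation \ref{AD} gives (a). $\blacksquare$

As an example, take a depolarizing qubit channel that shrinks Bloch
vectors by a factor $0<t<1$. For $2\times2$ states with a common
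determinant $\Delta>0$, the geometric mean is
$\sqrt\Delta\,R/\sqrt{\det R}$. Here $\Delta=(1-t^2)/4$ and
$\det R=1-t^2s^2$, so $F_M^2=(1-t^2)/(1-t^2s^2)$. The data yield a key
iff
\be
t^2(1+s^2)>1 .
\ee

The $2$-state verification set of Ref.~\cite{CGLL} was derived for a
receiver with two bases. An isotropic receiver can evaluate all of its
witnesses. Whenever one of them is negative, statement (b) holds and a
key can be distilled.

\subsection{Higher dimensional QKD protocols}

Observation \ref{minor} holds in every dimension. Consider two
$d$-dimensional systems and complete measurements that include the
standard basis, such as a full set of mutually unbiased bases. Let
$\rho=t\proj\Phi+(1-t)\openone/d^2$, with
$\ket\Phi=\sum_i\ket{ii}/\sqrt d$ and $t\geq0$. For $a=b=\ket0$ and
$u=v=\ket1$, Eq.~(\ref{npt}) becomes $t>1/(d+1)$. In terms of the error
rate $e=(1-t)(d-1)/d$, a key exists for
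\be
e<\frac{d-1}{d+1}.
\ee
This is the whole entangled range \cite{HH}. With announced bases the
exact threshold is $(d-1)/(d+\varphi)$, where $\varphi$ is the golden
ratio \cite{MS}.

One should not expect the precondition to be sufficient in full
generality. Classical correlations with bound information exist
\cite{PGR}, and an entangled state on
$\mathbb C^{10}\otimes\mathbb C^{10}$ with zero distillable key has been
reported \cite{OAI}.

\subsection{Outlook to practical QKD systems}

Our results concern thresholds. The protocols nest several
postselections, whose acceptance probabilities decay exponentially with
the block lengths. The rates are positive but will be extremely small,
and we have not tried to optimize them. We have also assumed trusted,
exactly characterized devices. Here this includes the requirement that
no side channel reveals the bases, even after the measurements are
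finished.

\section{CONCLUSION}\label{Concl}

The verification sets of Ref.~\cite{CGLL} were designed to tell when QKD
is impossible. We have shown that they also tell when it is possible.
For the $6$-state, the $4$-state and the $2$-state signals, with an
isotropic qubit receiver and private bases, verified entanglement is
necessary and sufficient for a positive key rate. With Pauli
measurements, the thresholds of the $6$-state and $4$-state signals rise
from $27.6\%$ and $20\%$ to the limits $1/3$ and $1/4$. The gap
established in Refs.~\cite{SBE,MS,Shi} is thus caused by announcing the
bases. It is not inherent in measuring signals one at a time.

Two questions remain open. For the two-basis BB84 receiver we have only
shown that the threshold lies between $3/14$ and $1/4$. For the
$2$-state protocol we do not know whether the isotropic receiver can be
replaced by Bennett's original one.

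\appendix

\section{The coherent-state limit}\label{A}

Here we prove Observation \ref{coh}. The vectors $g_A,g_B$ are bounded
and continuous on $\Gamma$, so the assumed inequality holds with a
uniform positive margin. Restrict the four measures to a large bounded
set, and then move the mass of small cells to single points. This
changes $\tilde p_{ij}$, and $\tilde\sigma_\pm$ in trace norm, by
arbitrarily little, uniformly on $\Gamma$. We may therefore assume that
the measures have finite support.

For a large integer $N$ put $\kappa=N^{-1/4}$ and
\begin{align*}
a_x&=a+xu/\sqrt N,&A_x&=\proj{a_x}+\kappa\openone,\\
b_y&=b+yv/\sqrt N,&B_y&=\proj{b_y}+\kappa\openone .
\end{align*}
The difference $\proj{a_x}-\proj a$ is measurable and can be expanded in
the $F_j$ with coefficients $O(N^{-1/2})$. Since
$\kappa\openone=\sum_j\kappa F_j$ and $\proj a$ is realizable, $A_x$ is
realizable for large $N$. The same holds for $B_y$, including complex
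$y$ when Bob's measurement is complete.

The numbers $\pi(x,y)=\av{A_x\otimes B_y}$ are fixed by the data and
tend to $p>0$. In the Taylor expansion of $\ln\pi$, the terms that
depend on $x$ alone or on $y$ alone cancel from the following ratio, and
the leading mixed term gives
\be\label{ratio}
\ln\frac{\pi(x,y)\,\pi(0,0)}{\pi(x,0)\,\pi(0,y)}
=\frac{x\,\re(\hat cy)+O(\kappa)}{N}.
\ee
In both cases covered by the observation, $\re(\hat cy)=c\,\re y$.
Define the realizable operators
\begin{align*}
A_\pm&=\sum_xf_\pm(x)\Big[\frac{\sqrt{\pi(0,0)}}{\pi(x,0)}\Big]^N
A_x^{\otimes N},\\
B_\pm&=\sum_yf'_\pm(y)\Big[\frac{\sqrt{\pi(0,0)}}{\pi(0,y)}\Big]^N
B_y^{\otimes N}.
\end{align*}
By Eq.~(\ref{ratio}), the pair $(x,y)$ enters $p_{ij}$ with a weight
that converges to $f_i(x)f'_j(y)e^{cx\,\re y}$. Hence
$p_{ij}\to\tilde p_{ij}$. The operators $\sigma_\pm$ are mixtures, with
the same weights, of the $N$th tensor powers of the states
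$\sigma(A_x\otimes B_y)/\pi(x,y)$.

Each of these states is the marginal on $AB$ of the unit vector
\[
\begin{split}
\Psi_{xy}=\frac{\sqrt\rho}{\sqrt{\pi(x,y)}}\,
&\big(\ket{a_x}\ket*+\sqrt\kappa\,\ket I\big)_{AA'}\\
\otimes\,&\big(\ket{b_y}\ket*+\sqrt\kappa\,\ket I\big)_{BB'} .
\end{split}
\]
Here $A',B'$ are auxiliary systems, $\ket I=\sum_k\ket k\ket k$, and
$\ket*$ is an additional unit vector orthogonal to all $\ket k$.
Replacing the states by these purifications cannot increase $\Q$.

Multiply $\Psi_{xy}$ by a phase, which tends to one, so that its overlap
with $\Psi_{00}$ is positive. Then
\[
\Psi_{xy}=\sqrt{1-\|\chi_{xy}\|^2}\;\Psi_{00}+\chi_{xy},\qquad
\chi_{xy}\perp\Psi_{00}.
\]
Because $\kappa\to0$, we have
$\sqrt N\chi_{xy}\to(xg_A+yg_B)\otimes\ket*\ket*$, uniformly on
$\Gamma$. With $\xi=xg_A+yg_B$ and $\xi'=x'g_A+y'g_B$, it follows that
\[
\langle\Psi_{xy}|\Psi_{x'y'}\rangle^N\to
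\exp\Big(-\tfrac12\|\xi\|^2-\tfrac12\|\xi'\|^2+\xi^\dagger\xi'\Big).
\]
The limit is the overlap of the coherent states with amplitudes $\xi$
and $\xi'$.

For two mixtures of finitely many unit vectors, $\Q$ is a continuous
function of the weights and of the Gram matrix. Indeed, the vectors can
be replaced by the columns of the square root of that matrix. Therefore
\[
\Q(\sigma_+,\sigma_-)\geq\Q(\tilde\sigma_+,\tilde\sigma_-)-o(1)
\]
uniformly on $\Gamma$. For large $N$, Eq.~(\ref{crit}) holds and
Observation \ref{AD} applies. $\blacksquare$

\section{Overlap of two Gaussian states}\label{B}

Equation (\ref{gauss}) is a special case of known formulas for Gaussian
states \cite{PL}, and we derive it for completeness. In the modes
orthogonal to $h$, the states $\tau_\pm$ are the coherent states
$\ket{\pm g_\perp}$. They contribute the factor
$\exp(-4\|g_\perp\|^2)$.

In the mode $h/\|h\|$, use the real and imaginary parts of the amplitude
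as coordinates. The two Wigner functions have means $\pm(g_1,g_2)$ and
covariance matrix ${\rm diag}(1+\nu,1)/4$. Up to squeezing and
displacement, each state is thermal, with variance $\mu=\sqrt{1+\nu}$ in
vacuum units. A thermal state proportional to $k^{\hat n}$ has
$\mu=(1+k)/(1-k)$. Its square root is proportional to the thermal state
with variance
\[
\frac{1+\sqrt k}{1-\sqrt k}=\mu+\sqrt{\mu^2-1}=\gamma\mu .
\]
Thus $\sqrt{\tau_\pm}$ have Gaussian Wigner functions with covariance
matrix $\Sigma=\gamma\,{\rm diag}(1+\nu,1)/4$. The trace of their
product equals one when the means coincide. When the means differ by
$\delta=2(g_1,g_2)$, it equals $\exp(-\delta^T\Sigma^{-1}\delta/4)$.
This gives the remaining two terms of Eq.~(\ref{gauss}).

\end{document}
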